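\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tA}{\widetilde{A}}

\title[Constellations in the primes from a sieve majorant]{The multidimensional Szemer\'edi theorem in the primes\\ from a sieve majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dense set of $d$-tuples of primes contains constellations of every shape. The short proof of this fact by Fox and Zhao rests on the theorem of Green, Tao, and Ziegler on linear equations in primes. We give a short proof that does without that theorem. It quotes only the Furstenberg--Katznelson theorem, the prime number theorem in arithmetic progressions, and the standard sieve majorant for the primes.
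\end{abstract}

\maketitle

Write $[N]=\{1,\dots,N\}$ and let $\cP_N$ be the set of primes in $[N]$. A \emph{constellation} of shape $v_1,\dots,v_k\in\ZZ^d$ is a set $\{a+tv_1,\dots,a+tv_k\}$ with $a\in\ZZ^d$ and $t$ a positive integer. The following theorem, whose case $d=1$ is the Green--Tao theorem \cite{GT08}, was conjectured by Tao \cite{Tao06}. After partial results in \cite{CM12,MT13}, proofs were given by Cook, Magyar, and Titichetrakun \cite{CMT}, by Tao and Ziegler \cite{TZ}, and then by Fox and Zhao \cite{FZ}.

\begin{theorem}\label{thm:main}
Given $d\ge1$, a shape $v_1,\dots,v_k\in\ZZ^d$, and $\delta>0$, the following holds for all large $N$. Each $A\subseteq\cP_N^d$ with $\abs{A}\ge\delta\abs{\cP_N}^d$ contains a constellation of that shape.
\end{theorem}

The shortest of these proofs, that of Fox and Zhao, is a deduction from the asymptotic formula for linear equations in primes. The proof of that formula \cite{GT10,GT12,GTZ12} takes more than two hundred pages and goes through nilsequences and the inverse theorem for the Gowers norms. The purpose of this note is to show that none of this is needed. About the primes we use only the Siegel--Walfisz theorem and a sieve estimate (Theorem~\ref{thm:sieve} below), both of which are among the preliminaries of \cite{GT10}. The other result we quote, as do \cite{FZ,TZ}, is the dense case. It is unavoidable, since it follows from Theorem~\ref{thm:main} by averaging over translates.

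\begin{theorem}[Furstenberg--Katznelson \cite{FK78}]\label{thm:FK}
Given $d\ge1$, a shape in $\ZZ^d$, and $\delta>0$, the following holds for all large $N$. Each subset of $[N]^d$ of density at least $\delta$ contains a constellation of that shape.
\end{theorem}

From now on $d$, $v_1,\dots,v_k$, and $\delta\le1$ are fixed. Put $\alpha=\delta/(4d^d)$, and take $m\ge2$ so large that each subset of $[m]^d$ of density at least $\alpha$ contains a constellation of the given shape. Call a constellation of shape $[m]^d$ a \emph{grid}. It is enough to find one grid in which $A$ has density at least $\alpha$.

Here is the idea. Fox and Zhao take a random grid of prime points, and they need the asymptotic formula to know that its points are almost uniformly distributed. Sampling from a sieve majorant instead is circular, because the majorant has to be chosen after $m$, and the density of the primes in it falls as $m$ grows. We give up on uniform distribution. A regularity lemma splits the primes into $K$ classes, and hence $\cP_N^d$ into $K^d$ boxes. We sample only those grids whose points all lie in boxes where $A$ has density at least $2\alpha$. It then does not matter which of these boxes are favored. To see that there are many such grids, we replace the $K$ classes by dense models, which is a one-dimensional problem, and apply Theorem~\ref{thm:FK} a second time. The loss from the sieve enters only this second application, so it has no effect on $m$. The resulting lower bound is independent of $K$, and so it can be made to beat the errors in the regularity lemma.

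\begin{remarks}
The reduction to a single grid is from \cite{FZ}, and it goes back to the averaging argument of Varnavides \cite{Va}. Cook, Magyar, and Titichetrakun \cite{CMT} also work with the sieve majorant alone, but they redevelop hypergraph regularity and removal with weights on edges of every size. Here only a vertex set is partitioned.

The new step is the use of dense boxes just described. The four lemmas that support it are variants of known ones, and we prove them all. Lemma~\ref{lem:reg} is a strong regularity lemma in the manner of \cite{AFKS,TaoReg}, obtained by iterating that of Frieze and Kannan \cite{FrK}. Lemma~\ref{lem:transfer}(b) is a dense model theorem \cite{GT08} for several colors (compare \cite{CG}). We use the duality argument of Gowers \cite{Go} and of Reingold, Trevisan, Tulsiani, and Vadhan \cite{RTTV}, with test functions closed under multiplication as in Zhao \cite{Zh}. Lemma~\ref{lem:CS} is a form of the generalized von Neumann theorem of \cite{GT08,GT10}, and Lemma~\ref{lem:dens} is the densification argument of Conlon, Fox, and Zhao \cite{CFZ}.
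\end{remarks}

Throughout, $\EE$ denotes an average and $o(1)$ tends to zero as $N\to\infty$. The rate may depend on the fixed parameters, but not on the sets and functions involved.

We start with the $W$-trick. Let $w\le\log\log\log N$ tend to infinity sufficiently slowly, let $W$ be the product of the primes up to $w$, and let $\tN=\lfloor N/W\rfloor$. For each of the $\phi(W)$ residues $b\in[W]$ coprime to $W$, put
\[
B_b=\{n\in\ZZ:\ \tN^{3/5}\le n\le\tN,\ Wn+b\text{ is prime}\}.
\]
By the Siegel--Walfisz theorem, $\abs{B_b}=(1+o(1))\abs{\cP_N}/\phi(W)$, and the sets $WB_b+b$ cover all but a proportion $o(1)$ of $\cP_N$. Hence there are $b_1,\dots,b_d$ for which
\[
\tA=\{n\in B_{b_1}\times\dots\times B_{b_d}:\ (Wn_1+b_1,\dots,Wn_d+b_d)\in A\}
\]
has density at least $\delta-o(1)$ in $B_{b_1}\times\dots\times B_{b_d}$. With $B=B_{b_1}\cup\dots\cup B_{b_d}$ and $N$ large, this gives
\begin{equation}\label{eq:dense}
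\tA\subseteq B^d,\qquad \abs{\tA}\ge3\alpha\abs{B}^d.
\end{equation}

All our linear forms are homogeneous with integer coefficients. We call a system of them \emph{nondegenerate} if none is zero and no two are proportional. The next statement is \cite[Proposition~6.4]{GT10}, with $\nu$ replaced by $(1+\nu)/2$ to make it at least $1/2$. Its proof is a computation with truncated divisor sums that does not rely on the main results of that paper. See \cite{CFZexp} for a short account of the method.

\begin{theorem}[Sieve majorant]\label{thm:sieve}
For every $D$ there are constants $C\ge3$ and $\kappa_0>0$, depending only on $d$ and $D$, such that for any prime $q\in[C\tN,2C\tN]$ there is a function $\nu\colon\ZZ_q\to[1/2,\infty)$ with the following properties. For $n\in B$ we have $\nu(n)\ge\kappa_0\frac{\phi(W)}{W}\log N$. For every nondegenerate system $\Psi$ of at most $D$ linear forms, in at most $D$ variables ranging over $\ZZ_q$ and with coefficients of size at most $D$,
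\begin{equation}\label{eq:LF}
\EE_x\prod_{\psi\in\Psi}\nu(\psi(x))=1+o(1).
\end{equation}
\end{theorem}

We shall apply \eqref{eq:LF} only to a finite list of systems determined by $d$ and $m$. Fix $D=D(d,m)$ large enough for these, fix $q$ and $\nu$, and regard $B$ as a subset of $\ZZ_q$. Since $q/\abs{B}=O(\frac{\phi(W)}W\log N)$, there is a constant $\kappa=\kappa(d,m)\in(0,1]$ such that
\[
\lambda:=\kappa\frac{q}{\abs{B}}1_B\le\nu .
\]
Note that $\EE\lambda=\kappa$ and $\lambda=O(\log N)$.

Functions on $B^d$ are extended by zero to $\ZZ_q^d$. The \emph{cut norm} of $h\colon B^d\to\RR$ is
\[
\norm{h}_\square=\max_{\theta_1,\dots,\theta_d\colon B\to[-1,1]}\EE_{z\in B^d}\,h(z)\theta_1(z_1)\cdots\theta_d(z_d).
\]
A coloring $\chi$ of $B$ divides $B^d$ into \emph{boxes}, the products of $d$ color classes. Let $p_\chi(z)$ be the density of $\tA$ in the box containing $z$.

\begin{lemma}\label{lem:reg}
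Let $\varepsilon>0$ and $\eta\colon\mathbb N\to(0,1]$. There is a coloring $\chi\colon B\to[K]$, with $K$ bounded in terms of $d,\varepsilon,\eta$, such that $1_{\tA}=p_\chi+h_1+h_2$, where $\abs{h_1},\abs{h_2}\le1$, $\EE_{B^d}\abs{h_1}\le\varepsilon$, and $\norm{h_2}_\square\le\eta(K)$.
\end{lemma}

\begin{proof}
The energy $\EE_{B^d}\,p_\chi^2$ lies in $[0,1]$, and passing to a refinement $\chi'$ raises it by $\EE_{B^d}(p_{\chi'}-p_\chi)^2$. The cut norm of $1_{\tA}-p_\chi$ is attained by functions $\theta_j$ with values $\pm1$. By Cauchy--Schwarz, refining $\chi$ by their signs raises the energy by at least the square of that norm. Thus any $K$-coloring $\chi$ can be refined, in at most $\eta(K)^{-2}$ such steps, to a coloring $\chi'$ with $\norm{1_{\tA}-p_{\chi'}}_\square\le\eta(K)$. Start with one color, and replace $\chi$ by $\chi'$ as long as this raises the energy by more than $\varepsilon^2$. After at most $\varepsilon^{-2}$ replacements we stop, and we take $h_1=p_{\chi'}-p_\chi$ and $h_2=1_{\tA}-p_{\chi'}$.
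\end{proof}

The majorant is used only through the next lemma. Below, $(x,r)$ ranges over $\ZZ_q^d\times\ZZ_q$, the product $\prod_{j,i}$ is over $j\in[d]$ and $i\in[m]$, and $L=2^{d(m-1)}$.

\begin{lemma}\label{lem:transfer}
\textup{(a)} If $h\colon B^d\to[-1,1]$, $u\in[m]^d$, and $0\le f_{j,i}\le\lambda$, then
\[
\Bigl|\EE_{x,r}\,h(x+ru)\prod_{j,i}f_{j,i}(x_j+ir)\Bigr|\le\norm{h}_\square^{1/L}+o(1).
\]
\textup{(b)} Fix $K$, and let $\lambda_1,\dots,\lambda_K\ge0$ have sum $\lambda$. There are functions $g_1,\dots,g_K\ge0$ on $\ZZ_q$ with $g_1+\dots+g_K\le1$ such that $\EE g_c=\EE\lambda_c+o(1)$ for all $c\in[K]$, and for every array of colors $c_{j,i}\in[K]$,
\begin{equation}\label{eq:count}
\EE_{x,r}\prod_{j,i}\lambda_{c_{j,i}}(x_j+ir)=\EE_{x,r}\prod_{j,i}g_{c_{j,i}}(x_j+ir)+o(1).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:transfer}]
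Put $\sigma=\alpha\kappa^d/3$. By Theorem~\ref{thm:FK}, choose $M$ so that each subset of $[M]^d$ of density at least $\sigma$ contains a grid, and put $\gamma=\sigma/M^{d+1}$. Apply Lemma~\ref{lem:reg} with
\[
\varepsilon=\Bigl(\frac{\alpha\gamma}{3}\Bigr)^L,\qquad \eta(K)=\Bigl(\frac{\alpha\gamma}{3K^{dm}}\Bigr)^L.
\]
Let $\lambda_c$ be $\lambda$ restricted to the color class $c$. As $K$ is bounded, Lemma~\ref{lem:transfer}(b) supplies models $g_c$. Let $S\subseteq[K]^d$ index the nonempty boxes in which $\tA$ has density at least $2\alpha$. By \eqref{eq:dense} these boxes cover at least $\alpha\abs{B}^d$ points, so
\begin{equation}\label{eq:S}
\sum_{(c_1,\dots,c_d)\in S}\ \prod_{j}\EE g_{c_j}\ge\alpha\kappa^d-o(1)\ge2\sigma .
\end{equation}
Call an array $(c_{j,i})_{j\in[d],i\in[m]}$ \emph{good} if $(c_{1,u_1},\dots,c_{d,u_d})\in S$ for every $u\in[m]^d$, and define
\[
\rho(x,r)=\sum_{(c_{j,i})\text{ good}}\ \prod_{j,i}\lambda_{c_{j,i}}(x_j+ir).
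\]
This equals $\prod_{j,i}\lambda(x_j+ir)$ if $p_\chi\ge2\alpha$ at every point of $x+r[m]^d$, and it is zero otherwise.

We first show that $\EE\rho\ge\gamma-o(1)$. Pick $(x,r)$ uniformly at random. Given $(x,r)$, choose labels $X_{j,i}$ independently for $j\in[d]$ and $i\in[M]$, where $X_{j,i}$ is $c\in[K]$ with probability $g_c(x_j+ir)$ and is $0$ with the remaining probability. Let
\[
U=\{u\in[M]^d:\ (X_{1,u_1},\dots,X_{d,u_d})\in S\}.
\]
Each $x+ru$ is uniform in $\ZZ_q^d$, so by \eqref{eq:S} the expected density of $U$ is at least $2\sigma$. Hence, with probability at least $\sigma$, the set $U$ has density at least $\sigma$ and contains a grid. There are at most $M^{d+1}$ grids in $[M]^d$, so one of them, say $a+t[m]^d$, lies in $U$ with probability at least $\gamma$. For $q>M$ the pair $(x+ra,tr)$ is again uniform, so this probability equals
\[
\sum_{(c_{j,i})\text{ good}}\EE_{x,r}\prod_{j,i}g_{c_{j,i}}(x_j+ir),
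\]
which is $\EE\rho+o(1)$ by \eqref{eq:count}. This proves the claim.

Now fix $u\in[m]^d$ and write $1_{\tA}=p_\chi+h_1+h_2$. We have $p_\chi(x+ru)\ge2\alpha$ wherever $\rho(x,r)>0$. Apply Lemma~\ref{lem:transfer}(a) to $\abs{h_1}$, whose cut norm is at most $\varepsilon$, with all $f_{j,i}=\lambda$. Apply it to $h_2$ once for each of the at most $K^{dm}$ good arrays. The result is
\[
\EE_{x,r}\,\rho(x,r)\bigl(1_{\tA}(x+ru)-\alpha\bigr)\ge\alpha\,\EE\rho-\varepsilon^{1/L}-K^{dm}\eta(K)^{1/L}-o(1)\ge\frac{\alpha\gamma}3-o(1).
\]
The terms with $r=0$ contribute $O((\log N)^{dm}/q)=o(1)$. Summing over $u$, we find $x$ and $r\ne0$ such that $x+r[m]^d$ lies in $B^d$ and has more than $\alpha m^d$ points in $\tA$.

Finally, let $n_{j,i}\in[\tN]$ be the integer representing $x_j+ir\in B$. The differences $n_{j,i+1}-n_{j,i}$ lie in $(-q/2,q/2)$ and are congruent to $r$, so they all equal the same nonzero integer. We may take it to be positive by reversing the order of $[m]$. So we have a grid in $\ZZ^d$, and its image under $n\mapsto Wn+(b_1,\dots,b_d)$ is a grid in which $A$ has density at least $\alpha$.
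\end{proof}

It remains to prove Lemma~\ref{lem:transfer}. We need two consequences of \eqref{eq:LF} and the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:CS}
Fix a nondegenerate system $\psi_0,\dots,\psi_n$. Let $\theta_1,\dots,\theta_s$ take values in $[-1,1]$, and suppose that each $\theta_l(x)$ is a function of some fixed linear forms in $x$ whose span does not contain $\psi_0$. If $D$ is large enough in terms of $s$ and all these forms, then
\[
\EE_x\bigl(\nu(\psi_0(x))-1\bigr)\prod_{i=1}^n\nu(\psi_i(x))\prod_{l=1}^s\theta_l(x)=o(1).
\]
\end{lemma}

\begin{proof}
Choose an integer vector $e_l$ at which the forms defining $\theta_l$ vanish and $\psi_0$ does not. Replace $x$ by $x+\xi_1e_1+\dots+\xi_se_s$ and average over the new variables $\xi_l\in\ZZ_q$. We obtain an expression
\begin{equation}\label{eq:type}
\EE\prod_{\psi\in\Psi_0}(\nu(\psi)-1)\prod_{\psi\in\Psi_1}\nu(\psi)\prod_{l=1}^s\theta_l
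\end{equation}
in which $\Psi_0\sqcup\Psi_1$ is nondegenerate, $\Psi_0$ is nonempty, each form in $\Psi_0$ involves all of $\xi_1,\dots,\xi_s$, and $\theta_l$ is bounded by $1$ and independent of $\xi_l$. We show by induction on $s$ that every such expression is $o(1)$. For $s=0$, expand the first product and use \eqref{eq:LF}. For $s\ge1$, write \eqref{eq:type} as $\EE\,Y\theta_sZ$, where $Y$ is the product of the factors $\nu(\psi)$ that do not involve $\xi_s$. Then
\[
(\EE\,Y\theta_sZ)^2\le(\EE Y)\cdot\EE\bigl[Y(\EE_{\xi_s}Z)^2\bigr],
\]
and $\EE Y=1+o(1)$. Expand the square using two copies of $\xi_s$. Only forms that involve $\xi_s$ are duplicated, so the system stays nondegenerate. On merging the two copies of each $\theta_l$, we get an expression of type \eqref{eq:type} with $s-1$ in place of $s$.
\end{proof}

\begin{lemma}\label{lem:dens}
Let $u\in[m]^d$, and let $F\colon\ZZ_q^d\to\RR$ satisfy $\abs{F(z)}\le\nu(z_1)\cdots\nu(z_d)$. For a family $f=(f_{j,i})$ of functions on $\ZZ_q$, put
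\[
T(f)=\EE_{z,r}\,F(z)\prod_{j\in[d]}\ \prod_{i\in[m]\setminus\{u_j\}}f_{j,i}\bigl(z_j+(i-u_j)r\bigr).
\]
If all $\abs{f_{j,i}}\le\nu$, then there is a family $\theta$ with all $\abs{\theta_{j,i}}\le1$ and $\abs{T(f)}^L\le\abs{T(\theta)}+o(1)$.
\end{lemma}

\begin{proof}
We replace the $d(m-1)$ functions one at a time. At each stage every $\abs{f_{j,i}}$ has $\nu$ or $1$ as its majorant, so $T=O(1)$ by \eqref{eq:LF}. Take a pair $(j,i)$ not yet treated, and use $y=z_j+(i-u_j)r$ as a variable in place of $z_j$. Then $T(f)=\EE_y f_{j,i}(y)H(y)$, where $H(y)$ is the average of the product of the other factors over the $d$ remaining variables. Define $H_0\ge\abs{H}$ in the same way, with every factor, including $F$, replaced by its majorant.

Expanding $H^2$ or $H_0^2$ duplicates these $d$ variables. Each form other than $y$ involves at least one of them, so $y$ and the two copies of the other forms make up a nondegenerate system. It follows that
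\[
\EE(H_0-1)^2=o(1)\qquad\text{and}\qquad\EE(\nu-1)H^2=o(1).
\]
The first estimate comes from \eqref{eq:LF}, and the second from Lemma~\ref{lem:CS} with $\psi_0=y$. To apply that lemma, write each factor as its majorant times a function bounded by $1$. This function depends on a single form not proportional to $y$ or, in the case of $F$, on a copy of the forms $z_1,\dots,z_d$, whose span omits $y$ because $i\ne u_j$.

Let $\theta_{j,i}=\max(-1,\min(H,1))$. Then $\abs{H-\theta_{j,i}}\le\abs{H_0-1}$, so $H-\theta_{j,i}$ is $o(1)$ in $L^2$. Therefore
\[
T(f)^2\le(\EE\nu)(\EE\,\nu H^2)=\EE H^2+o(1)=\EE\,\theta_{j,i}H+o(1).
\]
The last average is $T$ with $\theta_{j,i}$ in place of $f_{j,i}$. Doing this $d(m-1)$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
(a) Substitute $z=x+ru$ and apply Lemma~\ref{lem:dens} with $F(z)=h(z)\prod_jf_{j,u_j}(z_j)$. For fixed $r$, the integrand of $T(\theta)$ is $h(z)\prod_j\lambda(z_j)$ times a product of functions of one coordinate each, all bounded by $1$. Hence $\abs{T(\theta)}\le\kappa^d\norm{h}_\square\le\norm{h}_\square$.

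(b) Let $\cT$ be the convex hull of the functions
\[
\tau(y)=\EE_r\,\theta_0(r)\prod_{0<\abs{i}<m}\theta_i(y+ir),\qquad\theta_i\colon\ZZ_q\to[-1,1].
\]
It is compact and symmetric, and it contains $1$. It is also closed under multiplication: in a product of two such averages, over $r$ and $r'$, each fixed value of $r'-r$ gives a function of the same form. Put $\norm{f}=\max_{\tau\in\cT}\EE f\tau$. By Lemma~\ref{lem:CS} with $n=0$, we have $\norm{\nu-1}=o(1)$.

Let $g=(g_1,\dots,g_K)$ range over the tuples of nonnegative functions with sum at most $1$. For $\tau_1,\dots,\tau_K\in\cT$ write $\tau^*=\max(0,\tau_1,\dots,\tau_K)$. The minimax theorem and the pointwise bound $\sum_c\lambda_c\tau_c\le\nu\tau^*$ give
\[
\min_g\sum_c\norm{\lambda_c-g_c}=\max_{\tau_1,\dots,\tau_K\in\cT}\EE\Bigl(\sum_c\lambda_c\tau_c-\tau^*\Bigr)\le\max_{\tau_1,\dots,\tau_K\in\cT}\EE(\nu-1)\tau^*.
\]
For any $\zeta>0$, the Weierstrass theorem gives a polynomial $Q$, depending only on $K$ and $\zeta$, with $\abs{\tau^*-Q(\tau_1,\dots,\tau_K)}\le\zeta$. Every monomial in the $\tau_c$ lies in $\cT$, so the right side above is at most $O_{K,\zeta}(\norm{\nu-1})+\zeta\,\EE(\nu+1)=2\zeta+o(1)$. As $\zeta$ is arbitrary, a minimizing $g$ has $\norm{\lambda_c-g_c}=o(1)$ for all $c$. In particular $\EE g_c=\EE\lambda_c+o(1)$.

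The difference of the two averages in \eqref{eq:count} telescopes into $dm$ terms. In each term, one position $(j,i)$ holds some $\lambda_c-g_c$, and every other position holds a nonnegative function of mean at most $1$. All these functions are bounded in absolute value by $\max(\nu,1)\le2\nu$. Halve them, and apply Lemma~\ref{lem:dens} with $u=(i,\dots,i)$, with $z=x+ru$, and with $F$ the product of the functions in positions $(1,i),\dots,(d,i)$. In $T(\theta)$, averaging over the coordinates other than $z_j$ produces a factor $\theta_0(r)$ with $\abs{\theta_0}\le1$. Hence $\abs{T(\theta)}\le\norm{\lambda_c-g_c}=o(1)$, and \eqref{eq:count} follows.
\end{proof}

\end{document}
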